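# Comfort's question on countably compact powers of groups is independent of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1990 Comfort asked whether, for every cardinal $\alpha\le 2^{\mathfrak c}$, there is a topological group $G$ such that $G^\gamma$ is countably compact exactly when $\gamma<\alpha$. A positive answer was known to be consistent, and examples were known in ZFC for $\alpha\le\aleph_1$. We construct an example for $\alpha=\aleph_2$ in ZFC. We also show that in the Miller model, where $\aleph_3\le2^{\mathfrak c}$, there is no example for any larger $\alpha$. Thus the question is independent of ZFC, and its first unprovable instance is $\aleph_3$. We then settle the analogous question for selective pseudocompactness in ZFC: the possible exponents are exactly the positive integers. In particular, neither selective pseudocompactness nor countable pracompactness is productive in topological groups.

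## 1. Introduction

All spaces are Hausdorff. Call a cardinal $\alpha\ge1$ *attained* if there is a topological group $G$ such that $G^\gamma$ is countably compact for all cardinals $\gamma<\alpha$, but $G^\alpha$ is not. By a theorem of Ginsburg and Saks [9], an attained cardinal is at most $2^{\mathfrak c}$. Comfort [3, Question 477] asked whether every $\alpha\le2^{\mathfrak c}$ is attained.

A space is *selectively pseudocompact* if, for every sequence $(O_m)$ of nonempty open sets, one can choose $x_m\in O_m$ so that the sequence $(x_m)$ has an accumulation point. It is *countably pracompact* if it has a dense set in which every sequence has an accumulation point in the space. Countable compactness implies countable pracompactness, which implies selective pseudocompactness.

### Previous results

* Tomita [13] answered Comfort's question positively, assuming that there are $2^{\mathfrak c}$ selective ultrafilters and that $2^{<2^{\mathfrak c}}=2^{\mathfrak c}$.
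* Hrušák, van Mill, Ramos-García and Shelah [10] constructed in ZFC a countably compact group without nontrivial convergent sequences. Tomita [14] then proved in ZFC that every $\alpha\le\aleph_1$ is attained. The recent paper [11] reviews the problem and gives a ZFC group without nontrivial convergent sequences whose countable power is countably compact.
* Under CH, García-Ferreira and Tomita [8] constructed, for each finite $k\geq 1$, a group $G$ with $G^k$ countably compact and $G^{k+1}$ not selectively pseudocompact. Under MA, Bardyla, Ravsky and Zdomskyy [1] constructed a countably compact group whose square is not countably pracompact.

Tomita and Trianon-Fraga [15, Questions 1.7 and 1.8] ask whether ZFC proves that selective pseudocompactness and countable pracompactness are nonproductive in groups. Their Question 1.10 is Comfort's question for selective pseudocompactness. They note that for $\alpha=\omega$ not even a consistent answer was known.

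### New results

**Theorem A (ZFC).** For every cardinal $1\le\alpha\le\aleph_2$ there is a Boolean topological group $G$ without nontrivial convergent sequences such that $G^\gamma$ is countably compact if and only if $\gamma<\alpha$.

The new exponent here is $\aleph_2$.

**Theorem B.** Assume Near Coherence of Filters (NCF). If $X^{\mathfrak c}$ is countably compact, then every power of the space $X$ is countably compact. Hence no $\alpha>\mathfrak c$ is attained.

Blass and Shelah [2] proved that NCF holds in the Miller model, where $\mathfrak c=\aleph_2$. In that model the attained cardinals are therefore exactly those $\le\aleph_2$, although $\aleph_3\le2^{\mathfrak c}$. Under GCH, on the other hand, Theorem A covers all $\alpha\le 2^{\mathfrak c}$.

**Corollary.** Comfort's Question 477 is independent of ZFC. All its instances up to $\aleph_2$ are theorems of ZFC. It is consistent that $\aleph_3\le2^{\mathfrak c}$ and $\aleph_3$ is not attained.

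**Theorem C (ZFC).** For every integer $k\ge1$ there is a Boolean topological group $G$ without nontrivial convergent sequences such that $G^k$ is countably compact and $G^{k+1}$ is not selectively pseudocompact.

**Theorem D (ZFC).** A product of topological groups is selectively pseudocompact whenever all its finite subproducts are.

Theorem C removes CH from the result of [8] and answers Questions 1.7 and 1.8 of [15]. Theorems C and D answer Question 1.10 completely: the least power of a group that fails to be selectively pseudocompact can be any positive integer, and it cannot be infinite.

### Method and credit

Our construction resembles that of Dorantes-Aldama and Shakhmatov [5, Section 6]. They list all sequences of basic open sets and give each its own block, consisting of a sequence and its limit. The blocks are algebraically independent, so the requirements do not interfere with one another.

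For countable compactness the sequences are prescribed, so independent blocks must be found inside them. We do this for $\aleph_1$ sequences at once, in $2^{\aleph_1}$ mutually independent ways. The proof of Theorem D resembles the selection step of their construction: first obtain convergence in a compact metrizable image, then use the freedom left in the kernel.

Discarding a few points from rapidly growing blocks is an idea from [10]. Open sets all of whose selections are independent come from [7]. Forbidding limit points during a recursion is classical. The main new tools are the trees and nested windows of Sections 3 and 4, and the quotient argument of Section 7.

Theorem B is a short argument in the tradition of [9, 12]. I have not found its consequence for Question 477 in the literature.

### Conventions

Ultrafilters are free ultrafilters on $\omega$. A point is an accumulation point of a sequence if and only if it is a $q$-limit of the sequence for some ultrafilter $q$. Thus $X^\gamma$ is countably compact if and only if any $\gamma$ sequences in $X$ have limits along a common ultrafilter.

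Boolean groups are vector spaces over $\mathbb F_2$. A *character* is a linear map to $\mathbb F_2$, not necessarily continuous. "Almost all" means all but finitely many. We write $f\le^*g$ if $f(n)\le g(n)$ for almost all $n$, and $f\ll g$ if $g(n)-f(n)\to\infty$.

## 2. Proof of Theorem B

NCF says that for any ultrafilters $p,q$ there is a finite-to-one $f:\omega\to\omega$ with $f(p)=f(q)$.

Suppose that some power of $X$ is not countably compact. Then for every ultrafilter $r$, some sequence in $X$ has no $r$-limit. Fix an ultrafilter $p$. For each finite-to-one $f$, choose $x_f\in X^\omega$ without an $f(p)$-limit.

If $X^{\mathfrak c}$ were countably compact, all the sequences $x_f\circ f$ would have limits along a common ultrafilter $q$. Choose a finite-to-one $f$ with $f(q)=f(p)$. The $q$-limit of $x_f\circ f$ is then an $f(p)$-limit of $x_f$, a contradiction. ∎

## 3. Sunflowers, windows and trees

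Throughout Sections 3–5, $\Gamma$ is a Boolean group without a topology.

### Sunflowers

Let $L$ be a finite-dimensional $\mathbb F_2$-space. A nonempty indexed family $(c_s)_{s\in S}$ of linear maps $L\to\Gamma$ is a *sunflower with decomposition* $L=K\oplus M$ if all the $c_s$ agree on $K$ and the map
$$
\bigoplus_{s\in S}M\longrightarrow\Gamma,\qquad (w_s)\longmapsto\sum_s c_s(w_s) \tag{1}
$$
is injective. Nonempty subfamilies are sunflowers with the same decomposition. The infinite case of the next lemma is essentially [15, Lemma 2.3].

**Lemma 1.** Let $\dim L\le d$ and $m\ge1$. Every family of at least $m2^{d^2(m+1)}$ linear maps $L\to\Gamma$ has a sunflower subfamily of size $m$. Every infinite family has an infinite sunflower subfamily.

*Proof.* Suppose that all maps in the current family agree on $K$. Initially $K=0$. Choose a complement $M$ of $K$. If $M=0$, the current family is a sunflower.

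Otherwise take a maximal subfamily $S_0$ for which (1) is injective. If $|S_0|\ge m$, we are done. If not, $R=\sum_{s\in S_0}c_s(M)$ has at most $2^{dm}$ elements. By maximality, for every $s$ in the current family there is $w\in M\setminus\{0\}$ with $c_s(w)\in R$. A proportion at least $2^{-d(m+1)}$ of the family gives the same pair $(w,c_s(w))$. Pass to this subfamily and replace $K$ by $K+\langle w\rangle$. This step occurs at most $d$ times, so at least $m$ maps always remain.

For an infinite family, stop if $S_0$ is infinite. Otherwise $R$ is finite, and infinitely many maps give the same pair. ∎

Fix a strictly increasing $h:\omega\to\omega$ such that, for all $i$,
$$
h(i+1)\ge h(i)\,2^{i^2(h(i)+2)}, \tag{2}
$$
$$
h(i)\ge 1+i+\sum_{v<i}\bigl(v\,h(v)+v+1\bigr). \tag{3}
$$

### Windows

A *window* is a pair $(a,b)$ of functions $\omega\to\omega$ with $a\ll b$ and
$$n^2\le a(n)\le b(n)<(n+1)^2\qquad(n\in\omega).$$

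**Lemma 2.** There are windows $(a_\sigma,b_\sigma)$, for $\sigma\in2^{<\omega_1}$, such that:

1. if $\sigma\subsetneq\rho$, then $a_\sigma\le^*a_\rho$ and $b_\rho\ll b_\sigma$;
2. $b_{\sigma^\frown0}\ll a_{\sigma^\frown1}$.

*Proof.* Start with $a(n)=n^2$ and $b(n)=n^2+2n$. Given $(a,b)$, put $d=\lfloor(b-a)/4\rfloor$, and use $(a,a+d)$ and $(a+2d,a+3d)$ as its two successors.

If $\sigma$ has limit length, choose proper initial segments $\sigma_0\subsetneq\sigma_1\subsetneq\cdots$ with union $\sigma$. Choose $0=n_0<n_1<\cdots$ so that, for $n\ge n_l$, the interval $[a_{\sigma_l}(n),b_{\sigma_l}(n)]$ has length at least $l$ and lies in the corresponding intervals of $\sigma_0,\dots,\sigma_{l-1}$. Let the window of $\sigma$ agree with that of $\sigma_l$ on $[n_l,n_{l+1})$. ∎

Fix these windows. If $\sigma\ne\rho$ have the same length, then $[a_\sigma(n),b_\sigma(n)]$ and $[a_\rho(n),b_\rho(n)]$ are disjoint for almost all $n$.

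### Trees

A *tree* is a finite rooted tree whose leaves are distinct natural numbers and whose internal nodes carry pairwise distinct *labels* in $\omega$. A single leaf is a tree.

A *pruning* keeps the root and, at each retained internal node, a nonempty set of children. A *join* puts finitely many trees under a new labelled root, provided that the result is a tree. Let $\operatorname{cl}(P)$ be the closure of a set $P$ of trees under prunings and joins.

A *forest* is an infinite set of trees, no two of which share a leaf or share a label. In particular, any finite set of labels affects only finitely many trees of a forest. For $b:\omega\to\mathbb Z$, a *$b$-forest* is a forest in which every node with label $n$ satisfies $b(n)\ge0$ and has exactly $h(b(n))$ children.

For forests, write $P'\le P$ if, for every finite $F\subseteq P$, almost all trees of $P'$ belong to $\operatorname{cl}(P\setminus F)$. This relation is reflexive and transitive.

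Let $e:\omega\to\omega$ and $X\subseteq\omega$. We define recursively when $X$ is *$e$-large* in a tree. It is $e$-large in a single leaf if it contains that leaf. It is $e$-large in a tree with root label $n$ if it is $e$-large in all but at most $e(n)$ of the subtrees at the children of the root.

Largeness is monotone in $X$ and in $e$. Induction on trees also gives the following.

* **(L1)** The intersection of an $e$-large set and an $e'$-large set is $(e+e')$-large.
* **(L2)** If each node with label $n$ has more than $e(n)$ children, then every $e$-large set contains a leaf.
* **(L3)** Largeness is preserved by prunings and joins. Hence, if $P'\le P$ and $X$ is $e$-large in almost all trees of $P$, then it is $e$-large in almost all trees of $P'$.

**Lemma 3.** Let $P_0\ge P_1\ge\cdots$, where $P_l$ is a $b_l$-forest. Let $b:\omega\to\omega$ satisfy $b\le^*b_l$ for all $l$, and let $d_l\in\omega$. Then there is a $b$-forest $\{T_l:l\in\omega\}$ below every $P_j$ such that each $T_l$ is a pruning of a tree of $P_l$ and has all labels at least $d_l$.

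*Proof.* Write each $P_j$ as an increasing union of finite sets $F_{j,l}$. Given $T_0,\dots,T_{l-1}$, almost every tree of $P_l$ has these three properties:

* it belongs to $\operatorname{cl}(P_j\setminus F_{j,l})$ for all $j\le l$;
* it shares no leaf and no label with $T_0,\dots,T_{l-1}$;
* each of its labels $n$ satisfies $n\ge d_l$ and $b(n)\le b_l(n)$.

Choose such a tree. Obtain $T_l$ by keeping $h(b(n))$ children at each retained node with label $n$. ∎

Let $U\le\Gamma^\omega$ be finite-dimensional. A tree is *$U$-canonical* if it is equipped with subspaces $K_t\le U$ for all nodes $t$, and $M_t\le U$ for internal nodes $t$, such that:

* **(C1)** $K_t=U$ if $t$ is a leaf. For every node $t$, each $w\in K_t$ is constant on the leaves below $t$. We denote this constant by $w(t)$.
* **(C2)** If $t$ is internal, then $K_s=K_t\oplus M_t$ for every child $s$ of $t$. The maps $w\mapsto w(s)$, indexed by these children, form a sunflower with this decomposition.

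A pruning of a $U$-canonical tree is $U$-canonical, with the same subspaces.

**Lemma 4.** Let $b(n)\to\infty$, let $P$ be a $(b+1)$-forest, and let $U\le\Gamma^\omega$ be finite-dimensional. There are a $b$-forest $P'\le P$ and a subspace $K\le U$ such that:

* every tree of $P'$ is $U$-canonical, with the space $K$ at its root;
* every $w\in K$ is constant on the set of all leaves of $P'$.

*Proof.* After deleting finitely many trees, assume that $b(n)\ge\dim U$ for every label $n$.

Prune each tree from the leaves upwards. Consider a node $t$ with label $n$, and suppose that the subtrees at its children are already canonical. Put $i=b(n)$. The node has $h(i+1)$ children, and $U$ has at most $2^{i^2}$ subspaces. By (2), at least $h(i)2^{i^2(h(i)+1)}$ children $s$ have the same $K_s$. By Lemma 1, we can keep $h(i)$ of them whose maps $w\mapsto w(s)$ form a sunflower. Its decomposition defines $K_t$ and $M_t$.

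Infinitely many of the resulting trees have the same root space $L$. By Lemma 1, there is an infinite set $Q$ of these trees whose root evaluations form a sunflower, with decomposition $L=K\oplus M$.

Now construct the trees of $P'$ one at a time. Choose a label $n$ not yet used in $P'$, with $b(n)\ge0$. Join $h(b(n))$ unused trees of $Q$ under a root labelled $n$, choosing them to avoid $n$ and all labels already used in $P'$. Assign $K$ and $M$ to the new root. Each tree of $P$ is used at most once, so $P'\le P$. ∎

## 4. Ultrafilters of a prescribed type

Let $W\le\Gamma^\omega$ be countable, $q$ an ultrafilter, and $(a,b)$ a window. An *$(a,b)$-certificate* for $(W,q)$ consists of a forest $\{T_l:l\in\omega\}$, enumerated without repetition, and finite-dimensional spaces $U_0\le U_1\le\cdots$ with union $W$, such that:

* **(T1)** each node of $T_l$ with label $n$ has at most $h(b(n))$ children, and $n\ge\dim U_l$;
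* **(T2)** $T_l$ is $U_l$-canonical, and if $t$ is its root and $w\in K_t$, then $\{m:w(m)=w(t)\}\in q$;
* **(T3)** $q$ contains every set that is $h\circ a$-large in almost all $T_l$.

Deleting finitely many initial terms leaves a certificate.

Now let $W\le\Gamma^\omega$ be arbitrary and $\tau\in2^{\omega_1}$. We say that $(W,q)$ *has type $\tau$* if, for every $\delta<\omega_1$, every countable subset of $W$ lies in a countable $W'\le W$ such that $(W',q)$ has an $(a_{\tau\restriction\delta},b_{\tau\restriction\delta})$-certificate. Enlarging $\Gamma$ does not affect this property.

For the rest of this section, fix $\tau$ and write $a_\delta=a_{\tau\restriction\delta}$ and $b_\delta=b_{\tau\restriction\delta}$.

**Lemma 5.** Let $(P_\delta)_{\delta<\omega_1}$ be a decreasing sequence, where $P_\delta$ is a $b_\delta$-forest. There is an ultrafilter containing every set that, for some $\delta$, is $h\circ a_\delta$-large in almost all trees of $P_\delta$.

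*Proof.* Take finitely many such sets, say $r$ of them, and let $\delta$ be the largest of their indices. By (L3) and Lemma 2, each is $h\circ a_\delta$-large in almost all trees of $P_\delta$. By (2), we have $r\,h(a_\delta(n))<h(b_\delta(n))$ for almost all $n$. By (L1) and (L2), the intersection of the sets contains a leaf of almost every tree of $P_\delta$, so it is infinite. ∎

**Proposition 6.** If $W\le\Gamma^\omega$ and $|W|\le\aleph_1$, then $(W,q)$ has type $\tau$ for some ultrafilter $q$.

*Proof.* Write $W$ as an increasing union of countable subspaces $W^\delta$, $\delta<\omega_1$. We construct a decreasing sequence of $b_\delta$-forests $P_\delta$. Let $P_0$ consist of all single leaves. At limit stages, apply Lemma 3 along a cofinal sequence.

Given $P_\delta$, write $W^\delta$ as an increasing union of finite-dimensional spaces $U_l$. Put $Q_0=P_\delta$. Apply Lemma 4 to $Q_l$ and $U_l$ to obtain a $(b_\delta-l-1)$-forest $Q_{l+1}\le Q_l$. Since $b_{\delta+1}\ll b_\delta$, Lemma 3 gives a $b_{\delta+1}$-forest
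$$P_{\delta+1}=\{T_l:l\in\omega\}$$
below all the $Q_l$. Here $T_l$ is a pruning of a tree of $Q_{l+1}$ and has all labels at least $\dim U_l$.

Take $q$ from Lemma 5. We check that $P_{\delta+1}$, with the spaces $U_l$, is an $(a_{\delta+1},b_{\delta+1})$-certificate for $(W^\delta,q)$. Conditions (T1) and (T3) hold by construction, and $T_l$ is $U_l$-canonical. By (L3), the set of all leaves of $Q_{l+1}$ belongs to $q$. Every member of the root space of $T_l$ is constant on this set, which proves (T2).

For each $\varepsilon\le\delta$, deleting finitely many terms turns this into an $(a_\varepsilon,b_\varepsilon)$-certificate, because $a_\varepsilon\le^*a_{\delta+1}$ and $b_{\delta+1}\le^*b_\varepsilon$. Hence $(W,q)$ has type $\tau$. ∎

For Theorem C we need a more uniform statement in finite dimension. Call a finite-dimensional $W\le\Gamma^\omega$ *flat on* an infinite set $A\subseteq\omega$ if the evaluations $w\mapsto w(m)$, $m\in A$, form a sunflower. By Lemma 1, every finite-dimensional $W$ is flat on some infinite set.

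Call $q$ a *$\tau$-ultrafilter* if $(W,q)$ has type $\tau$ for every Boolean group $\Gamma$ and every finite-dimensional $W\le\Gamma^\omega$ that is flat on a member of $q$.

**Proposition 7.** Every infinite $A\subseteq\omega$ belongs to a $\tau$-ultrafilter.

*Proof.* Choose disjoint sets $I_n\subseteq A$ with $|I_n|=h((n+1)^2)$. Let $I_n^\delta$ consist of the first $h(b_\delta(n))$ elements of $I_n$. Let $P_\delta$ consist of the trees of height one with root label $n$ and leaf set $I_n^\delta$, for $n\in\omega$. These forests decrease. Take $q$ from Lemma 5. Then $A\in q$.

Suppose that $W$ is flat on $B\in q$, and fix $\delta$. Since $\bigcup_nI_n^\delta\in q$, infinitely many of the sets $I_n^\delta\cap B$ are nonempty. For each such $n\ge\dim W$, take the tree of height one with root label $n$ and leaf set $I_n^\delta\cap B$. With $U_l=W$, these trees satisfy (T1) and (T2).

If $X$ is $h\circ a_\delta$-large in almost all of them, then $X\cup(\omega\setminus B)$ is $h\circ a_\delta$-large in almost all trees of $P_\delta$. This union belongs to $q$, and hence so does $X$. This proves (T3). ∎

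## 5. Prescribing limits independently

For a pair $(W,q)$, call a linear map $\ell:W\to\Gamma$ *admissible* if $\ell(w)=c$ whenever $w$ has the constant value $c$ on a member of $q$.

**Proposition 8.** Let $J$ be countable. For $j\in J$, let $W_j\le\Gamma^\omega$ and suppose that $(W_j,q_j)$ has type $\tau_j$, where the $\tau_j$ are pairwise distinct. Let $\ell_j:W_j\to\Gamma$ be admissible, and let $S_j\subseteq W_j$ be countable.

For every nonzero $u\in\Gamma$ there is a character $\varphi$ of $\Gamma$ with $\varphi(u)=1$ and
$$
\lim_{q_j}\varphi\circ w=\varphi(\ell_j(w))\qquad(j\in J,\ w\in S_j). \tag{4}
$$
If an infinite set $Y\subseteq\Gamma$ is given, we can also require that $\varphi$ equal $1$ at infinitely many points of $Y$.

*Proof.* Assume that $J\subseteq\omega$. Choose $\delta<\omega_1$ such that the restrictions $\tau_j\restriction\delta$ are distinct, and denote their windows by $(a^j,b^j)$. For each $j$, take an $(a^j,b^j)$-certificate $(T^j_l,U^j_l)_l$ for a countable subspace of $W_j$ containing $S_j$.

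To a node with label $n$ in the $j$th certificate, assign the interval $[a^j(n),b^j(n)]$. Delete finitely many initial terms of this certificate so that, for every remaining label $n$, this interval misses $[a^{j'}(n),b^{j'}(n)]$ for all $j'<j$ in $J$. Intervals with different labels are automatically disjoint. So all internal nodes of all the certificates now have pairwise disjoint intervals.

We treat these nodes in increasing order of their intervals. At each step we extend $\varphi$ to a larger finite-dimensional subspace, starting from $\varphi(u)=1$.

Consider a node $t$ of $T^j_l$ with interval $[i,i']$. By (T1), $\dim U^j_l\le i$, and $t$ has at most $h(i')$ children. Do the following.

1. Extend $\varphi$ arbitrarily to the sum $R$ of its current domain and $\ell_j(U^j_l)$.

2. For each child $s$ of $t$, put $E_s=\{w(s):w\in M_t\}$. By (C2), the sum of the $E_s$ is direct. *Discard* at most $\dim R$ children so that the sum of the remaining $E_s$ meets $R$ trivially. This is possible because, while the intersection contains a nonzero vector, discarding a child in the support of that vector lowers the dimension of the intersection.

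3. Extend $\varphi$ to the sum of $R$ and the remaining $E_s$ by setting
$$\varphi(w(s))=\varphi(\ell_j(w))\qquad(w\in M_t,\ s\text{ not discarded}). \tag{5}$$
This is well defined by (C2) and step 2.

4. If $Y$ is given, add one point of $Y$ outside the current domain and give it the value $1$.

These steps increase the dimension by at most $i'+i'h(i')+1$. The intervals of the earlier nodes have distinct right endpoints below $i$. Therefore (3) gives $\dim R\le h(i)$. So at most $h(a^j(n))$ children are discarded at a node with label $n$ in the $j$th certificate.

If there are only finitely many internal nodes, finish by repeating step 4 infinitely often. Finally extend $\varphi$ to all of $\Gamma$.

To verify (4), let $w\in U^j_l$. Call a leaf $m$ of $T^j_l$ *surviving* if no node on its path $m=t_0,t_1,\dots,t_r$ to the root was discarded. By induction on the tree, the set of surviving leaves is $h\circ a^j$-large in $T^j_l$. For a surviving leaf, use (C1) and (C2) to write
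$$w=w_1+\dots+w_r+w_*,\qquad w_v\in M_{t_v},\quad w_*\in K_{t_r}.$$
Since $w_v\in K_{t_{v-1}}$, we have $w_v(m)=w_v(t_{v-1})$. So (5) gives $\varphi(w_v(m))=\varphi(\ell_j(w_v))$. By (T2) and admissibility, $w_*(m)=\ell_j(w_*)$. Summing, we get $\varphi(w(m))=\varphi(\ell_j(w))$.

Each $w\in S_j$ belongs to almost all $U_l^j$. Now (T3) yields (4). ∎

## 6. Proof of Theorem A

Fix $1\le\alpha\le\aleph_2$. Let $V$ be the Boolean group with basis $\{e_{i,n}:i<\alpha,\ n\in\omega\}$. Regard $V$ as a subgroup of its Bohr compactification
$$bV=\operatorname{Hom}(\operatorname{Hom}(V,\mathbb F_2),\mathbb F_2),$$
which carries the compact topology of pointwise convergence. Every character of $V$ extends, by evaluation, to a continuous character of $bV$. Limits are taken in $bV$. For every ultrafilter $q$, the map $w\mapsto\lim_qw$ is linear and admissible.

A *system* is a sequence $(W_\xi,q_\xi,\tau_\xi)_{\xi<\theta}$ such that the $\tau_\xi$ are distinct, $(W_\xi,q_\xi)$ has type $\tau_\xi$, and $W_\xi\le G_\xi^\omega$. Here
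$$G_\xi=V+\sum_{\eta<\xi}\lim_{q_\eta}W_\eta\qquad(\xi\le\theta).$$
The next two lemmas hold for every system.

**Lemma 9.** For every countable $Z\subseteq G_\theta$ there are countable sets $S_\xi\subseteq W_\xi$, only countably many of them nonempty, with the following property. If a character $\varphi$ of $G_\theta$ satisfies
$$\lim_{q_\xi}\varphi\circ w=\varphi\bigl(\lim_{q_\xi}w\bigr)\qquad(\xi<\theta,\ w\in S_\xi),$$
then $\varphi$ agrees on $Z$ with the continuous character $\chi$ of $bV$ extending $\varphi\restriction V$.

*Proof.* By taking countable unions, it suffices to treat $Z=\{x\}$. Use induction on the least $\eta$ with $x\in G_\eta$. Write
$$x=v+\sum_{r<N}\lim_{q_{\xi_r}}w_r,$$
where $v\in V$, $\xi_r<\eta$ and $w_r\in W_{\xi_r}$. Collect the $w_r$ together with the sets given by the induction hypothesis for all the points $w_r(m)\in G_{\xi_r}$. For $\varphi$ as in the statement we have $\varphi\circ w_r=\chi\circ w_r$. Taking limits gives $\varphi(x)=\chi(x)$. ∎

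**Lemma 10.**

(a) $G_\theta$ has no nontrivial convergent sequences.

(b) Let $W\le G_\theta^\omega$. Suppose that $(W,q)$ and $(W,q')$ have types $\tau\ne\tau'$, neither of which is among the $\tau_\xi$. Then
$$\bigl(G_\theta+\lim_qW\bigr)\cap\bigl(G_\theta+\lim_{q'}W\bigr)=G_\theta.$$

*Proof.* (a) Otherwise some injective sequence in $G_\theta$, with range $Y$, converges to $0$. Apply Lemma 9 to $Y$. Then apply Proposition 8 in $G_\theta$, with the maps $\lim_{q_\xi}$. We obtain a continuous character equal to $1$ at infinitely many points of $Y$, a contradiction.

(b) Otherwise there are $w,w'\in W$ and $g\in G_\theta$ with
$$\lim_qw+\lim_{q'}w'+g=0,\qquad \lim_qw\notin G_\theta.$$
In particular, $w$ is not constant on any member of $q$. Choose a linear map $f:W\to\mathbb F_2$ with $f(w)=1$ that vanishes on the subspace of sequences constant on a member of $q$.

Work in $\Gamma=bV\oplus\mathbb F_2u$, where $u$ is a new vector. For $(W,q)$ use the admissible map $z\mapsto\lim_qz+f(z)u$. For $(W,q')$ and the pairs of the system, use the true limit maps.

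Apply Lemma 9 to $Z=\{g\}\cup w[\omega]\cup w'[\omega]$. Apply Proposition 8 to the resulting nonempty sets $S_\xi$, together with $\{w\}$ for $(W,q)$ and $\{w'\}$ for $(W,q')$. We get a character $\varphi$ with $\varphi(u)=1$ that agrees on $Z$ with a continuous character $\chi$ of $bV$. Hence
$$\varphi(\lim_qw)+1=\chi(\lim_qw),\qquad \varphi(\lim_{q'}w')=\chi(\lim_{q'}w'),\qquad\varphi(g)=\chi(g).$$
Adding these equations gives $1=0$. ∎

### The construction

Put $s_i(n)=e_{i,n}$. For each ultrafilter $p$, let
$$L_p=\operatorname{span}\{\lim_ps_i:i<\alpha\}.$$

The vectors $\lim_ps_i$, as both $p$ and $i$ vary, are linearly independent modulo $V$. To see this, consider a finite sum of them with distinct indices, one of which is $(p,i)$, and let $v\in V$. Choose $A\in p$ that belongs to none of the other ultrafilters involved, and such that no $e_{i,n}$ with $n\in A$ occurs in $v$. Take the character equal to $1$ on exactly the basis vectors $e_{i,n}$, $n\in A$. Its continuous extension is $1$ on the sum and $0$ on $v$. In particular, $\dim L_p=\alpha$.

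Let $\lambda=2^{\aleph_1}$. Then $\lambda\ge\aleph_2$, $\lambda^{\aleph_1}=\lambda$ and $\operatorname{cf}\lambda>\aleph_1$. We construct a system of length $\lambda$ with $\dim W_\xi<\alpha$ for all $\xi$. Thus $|W_\xi|\le\aleph_1$ and $|G_\xi|\le\lambda$.

For bookkeeping, fix a surjection $\xi\mapsto(\eta(\xi),\zeta(\xi))$ of $\lambda$ onto $\lambda\times\lambda$ with $\eta(\xi)\le\xi$. Once $G_\eta$ is defined, list the subspaces of $G_\eta^\omega$ of dimension less than $\alpha$ in a sequence of length $\lambda$, allowing repetitions. Let $W_\xi$ be entry $\zeta(\xi)$ in the list for $G_{\eta(\xi)}$.

For $\xi<\lambda$, put $D_\xi=\{p:L_p\cap G_\xi\ne0\}$. By the independence just proved, $D_0=\varnothing$ and
$$|D_\xi|\le\dim(G_\xi/V)\le|\xi|+\aleph_1<\lambda.$$
For each $p\in D_\xi$ we maintain a *forbidden point* $z_p\in L_p\setminus G_\xi$. Once chosen, it never changes. This requirement is preserved at limit stages.

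At stage $\xi$ there are $\lambda$ unused types. For each unused $\tau$, use Proposition 6 to choose $q^\tau$ such that $(W_\xi,q^\tau)$ has type $\tau$. If $\alpha$ is finite, use Proposition 7 instead, so that
$$q^\tau\text{ is a }\tau\text{-ultrafilter and }W_\xi\text{ is flat on a member of }q^\tau. \tag{6}$$

By Lemma 10(b), each forbidden point belongs to $G_\xi+\lim_{q^\tau}W_\xi$ for at most one $\tau$. There are fewer than $\lambda$ forbidden points, so for some $\tau$ this group contains none of them. Let $\tau_\xi=\tau$ and $q_\xi=q^\tau$.

If $p\in D_{\xi+1}\setminus D_\xi$, then $L_p\cap G_{\xi+1}$ embeds in $G_{\xi+1}/G_\xi$. This quotient has dimension less than $\alpha=\dim L_p$. We can therefore choose $z_p\in L_p\setminus G_{\xi+1}$. This completes the recursion.

Let $G=G_\lambda$. By Lemma 10(a), $G$ has no nontrivial convergent sequences.

Let $\gamma<\alpha$. Since $\operatorname{cf}\lambda>\aleph_1$, any $\gamma$ sequences in $G$ lie in $G_\eta^\omega$ for some $\eta<\lambda$. Their span is then some $W_\xi$, so they all have $q_\xi$-limits in $G$. Thus $G^\gamma$ is countably compact.

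For every ultrafilter $p$, either $L_p\cap G=0$ or $z_p\in L_p\setminus G$. In both cases some $s_i$ has no $p$-limit in $G$. Hence $G^\alpha$ is not countably compact, and neither is any higher power. ∎

## 7. Proof of Theorem C

Let $G$ be the group constructed above for $\alpha=k+1$. It remains to show that $G^{k+1}$ is not selectively pseudocompact.

We use Edmonds' covering theorem [6]: a finite matroid with rank function $r$ can be partitioned into at most $N$ independent sets if $|S|\le N\,r(S)$ for every subset $S$.

**Step 1: the open sets.** Let $\chi_{j,n}$ be the continuous characters dual to the basis vectors $e_{j,n}$. Let $O_m$ consist of all $(y^0,\dots,y^k)\in G^{k+1}$ such that, for all $i,j\le k$ and $n\le m$,
$$\chi_{j,n}(y^i)=1\iff(j,n)=(i,m).$$
This set is open and contains $(e_{0,m},\dots,e_{k,m})$.

Suppose that points $y_m=(y^0_m,\dots,y^k_m)\in O_m$ accumulate at $x\in G^{k+1}$. Every $\chi_{j,n}$ vanishes on every coordinate of $x$, so $y_m+x\in O_m$. We may therefore assume that $x=0$.

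The vectors $y^i_m$, for $i\le k$ and $m\in\omega$, are linearly independent. Indeed, in a nonempty finite sum choose a term $y^i_m$ with $m$ least. Then $\chi_{i,m}$ is $1$ on this term and $0$ on all the others.

Put $Y=\operatorname{span}\{y_m:m\in\omega\}\le G^{k+1}$. The map
$$Y^{k+1}\to G,\qquad(z_0,\dots,z_k)\mapsto\sum_{i\le k}\operatorname{pr}_i(z_i)$$
is injective. Consequently, for every finite-dimensional $E\le G$,
$$(k+1)\dim(Y\cap E^{k+1})\le\dim E. \tag{7}$$

**Step 2: separating each stage from $Y$.** Fix $\xi<\lambda$. By (6), $W_\xi$ is flat on some $A\in q_\xi$, with a decomposition $W_\xi=K\oplus M$. For $S\subseteq A$, put
$$E_S=\bigoplus_{m\in S}\{w(m):w\in M\}.$$
We claim that there is $B\in q_\xi$ with $B\subseteq A$ and
$$Y\cap E_B^{k+1}=0. \tag{8}$$

For finite $S\subseteq A$, let $f(S)=\dim(Y\cap E_S^{k+1})$. Since $\dim M\le k$, inequality (7) gives $f(S)\le k|S|/(k+1)$. Since $E_S\cap E_T=E_{S\cap T}$, the dimension formula gives
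$$f(S)+f(T)\le f(S\cup T)+f(S\cap T).$$
Thus $T\mapsto |T|-f(T)$ is submodular.

Fix a finite $F\subseteq A$. For $S\subseteq F$, define
$$r(S)=\min\{|T|-f(T):S\subseteq T\subseteq F\}.$$
This function is integer-valued and monotone, and
$$|S|/(k+1)\le r(S)\le|S|.$$
It is also submodular: take minimizing sets for $S$ and $S'$, and use their union and intersection to bound $r(S\cup S')$ and $r(S\cap S')$. So $r$ is a matroid rank function.

By Edmonds' theorem, $F$ splits into at most $k+1$ independent sets. An independent set $S$ satisfies $|S|=r(S)\le|S|-f(S)$, so $f(S)=0$.

By König's lemma, there is a colouring of $A$ with $k+1$ colours such that $f$ vanishes on every finite monochromatic set. One colour class $B$ belongs to $q_\xi$, and it satisfies (8).

**Step 3: a quotient.** Let $Y_0=\operatorname{span}\{y_m+y_{m'}:m,m'\in\omega\}$, and let
$$\pi:G^{k+1}\to\Gamma=G^{k+1}/Y_0$$
be the algebraic quotient map. All the $y_m$ have the same image $u$. Since they are independent, $u\ne0$.

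Fix $\xi$, with $K,M,B$ as in Step 2. Regard the members of $W_\xi^{k+1}$ as sequences in $G^{k+1}$, and put
$$W'_\xi=\{\pi\circ w:w\in W_\xi^{k+1}\}\le\Gamma^\omega.$$
Members of $K^{k+1}$ are constant on $B$. By (8), the map
$$\bigoplus_{m\in B}M^{k+1}\to\Gamma,\qquad(w_m)\mapsto\sum_m\pi(w_m(m))$$
is injective. Hence $W'_\xi$ is flat on $B$, with the decomposition given by the images of $K^{k+1}$ and $M^{k+1}$. By (6), the pair $(W'_\xi,q_\xi)$ has type $\tau_\xi$.

Suppose that $w\in W_\xi^{k+1}$ and $\pi\circ w$ has a constant value $c$ on a member of $q_\xi$. The same injectivity shows that the $M^{k+1}$-component of $w$ is zero. Thus $w$ is constant on $B$, and $\pi(\lim_{q_\xi}w)=c$. It follows that
$$\ell_\xi(\pi\circ w)=\pi(\lim_{q_\xi}w)$$
is a well-defined admissible map $W'_\xi\to\Gamma$.

**Step 4: a separating character.** Apply Lemma 9 to $Z=\{y_m^i:i\le k,\ m\in\omega\}$, obtaining sets $S_\xi$. Let $\iota_i:G\to G^{k+1}$ be the $i$th coordinate inclusion. For the countably many $\xi$ with $S_\xi\ne\varnothing$, apply Proposition 8 to the pairs $(W'_\xi,q_\xi)$, the maps $\ell_\xi$, and the sets
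$$\{\pi\circ\iota_i\circ w:w\in S_\xi,\ i\le k\}.$$
We obtain a character $\varphi$ of $\Gamma$ with $\varphi(u)=1$.

Each $\varphi\circ\pi\circ\iota_i$ satisfies the hypothesis of Lemma 9. It therefore agrees on $Z$ with a continuous character $\psi_i$ of $G$. For every $m$,
$$\sum_{i\le k}\psi_i(y_m^i)=\varphi(\pi(y_m))=1.$$
So a continuous character of $G^{k+1}$ equals $1$ at every $y_m$. This contradicts accumulation at $0$. ∎

## 8. Proof of Theorem D

Let $G=\prod_iG_i$, and suppose that all finite subproducts are selectively pseudocompact. It suffices to consider a sequence of nonempty basic open sets $O_m=\prod_iO_{m,i}$. These restrict only countably many coordinates, and we may select the identity in all the others. So assume that the index set is $\omega$, adding trivial factors if necessary.

Each $G_i$ is pseudocompact, so it is a topological subgroup of a compact group [4]. By the Peter–Weyl theorem, it embeds in a product of metrizable groups. Projecting to countably many coordinates, we obtain a continuous homomorphism $\pi_i$ of $G_i$ onto a metrizable group $N_i$, and nonempty open sets $B_{m,i}\subseteq N_i$ with
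$$\pi_i^{-1}(B_{m,i})\subseteq O_{m,i}\qquad(m\in\omega).$$
The group $N_i$ is pseudocompact and metrizable, hence compact.

Choose $z_m\in\prod_iB_{m,i}$. It is enough to find a suitable selection from a subsequence of $(O_m)$, so assume that $(z_m)$ converges in $\prod_iN_i$. Its limit is the image of some $g\in G$. Translating by $g^{-1}$, we may assume that the limit is the identity. Shrink $B_{m,i}$ to a neighbourhood of $z_m(i)$ of diameter less than $2^{-m}$. Then, for each $i$, every selection from $(B_{m,i})_m$ converges to the identity of $N_i$.

Partition $\omega$ into infinite sets $A_j$, $j\ge1$. For each $j$, selective pseudocompactness of $\prod_{i<j}G_i$ gives points
$$x_m\in\prod_{i<j}\pi_i^{-1}(B_{m,i})\qquad(m\in A_j)$$
with an accumulation point $g_j$. By the preceding paragraph, $g_j\in\prod_{i<j}\ker\pi_i$. Therefore the points $x_mg_j^{-1}$, $m\in A_j$, lie in the same open sets and accumulate at the identity. Extend each of them arbitrarily to a point $y_m\in O_m$.

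A basic neighbourhood of the identity of $G$ depends only on the first $j$ coordinates, for some $j$. It contains $y_m$ for infinitely many $m\in A_j$. Thus $(y_m)$ accumulates at the identity. ∎
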